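\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathscr E_\epsilon}
\newcommand{\D}{\mathscr D}
\newcommand{\K}{\mathscr K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\gn}[1]{\|#1\|_{\mathscr E}}
\newcommand{\fn}[1]{\|#1\|_{\mathcal L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
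\DeclareMathOperator{\diag}{diag}

\title[Squeezed $\delta$-shell potentials beyond the threshold]{Squeezed $\delta$-shell potentials for the two-dimensional Dirac operator: the spectrum beyond the threshold of norm resolvent convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two-dimensional Dirac operator with a potential squeezed into the $\ep$-neighbourhood of a closed curve approaches a $\delta$-shell operator in the strong resolvent sense, and in the norm resolvent sense below a threshold. We determine its spectrum in the mass gap at and beyond that threshold, for electrostatic, Lorentz scalar and magnetic couplings of any size. In the non-critical case the resolvent equals, up to $O(\ep^{1/2})$ in norm, that of the $\delta$-shell operator plus those of explicit first-order operators on the curve. In the critical case the eigenvalues obey a Weyl law, of order $\log(1/\ep)$ if the couplings cross a critical value transversally and of order $\ep^{-1/2}$ if they are constant. Our non-degeneracy assumptions on the transverse problem always hold for electrostatic and scalar potentials with a single-lobe profile.
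\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirac operator in the plane perturbed by a strong potential concentrated near a closed curve. A $\delta$-shell interaction is meant to idealize such a potential. We ask how far the eigenvalues of the idealized operator account for those of the actual one.

Let $\Sigma$ be the boundary of a bounded, simply connected $C^\infty$ domain. We denote by $\ell$ its length, by $s\in\R/\ell\Z$ the counterclockwise arc length, by $\mathbf n$ the outer normal, by $\mathbf t=(-n_2,n_1)$ the tangent, and by $p$ the signed distance in the direction of $\mathbf n$. Given $\eta,\tau,\lambda\in C^\infty(\Sigma;\R)$ and a real $h\in L^\infty(\R)$ vanishing outside $(-1,1)$ with $\int h=1$, we consider the self-adjoint operator
\[
\E=D_0+\frac1\ep\,h\Big(\frac p\ep\Big)\big(\eta+\tau\sigma_3+\lambda\,\sigma\cdot\mathbf t\big),\qquad D_0=-i\sigma\cdot\nabla+m\sigma_3,
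\]
with domain $H^1(\R^2;\C^2)$. Its spectrum in the gap $(-|m|,|m|)$ is discrete. We put $d=\eta^2-\tau^2-\lambda^2$.

The limit $\ep\to0$ was first studied on the line \cite{Se,Hu}, and then in three dimensions for small potentials \cite{MP1}. Cassano, Lotoreichik, Mas and Tu\v sek \cite{CLMT} proved, for non-critical couplings and with no smallness assumption, that $\E$ tends in the strong resolvent sense to a $\delta$-shell operator $\D$ with renormalized couplings; see also \cite{BHT,Zr}. It follows that each point of $\sigma(\D)$ is approached by points of $\sigma(\E)$. As Mas and Pizzichillo point out in \cite{MP2}, the converse need not hold.

Behrndt, Holzmann and Stelzer-Landauer \cite{BHS1,BHS2} obtained norm resolvent convergence, which does give the converse, when $\lambda=0$, $h\ge0$ and $\sup d<\pi^2/4$. They showed that this threshold is sharp by two counterexamples, one with critical couplings on a compact shell and one on a straight line. Other approximating families, designed to converge in norm, appear in \cite{BHS2,SL}. To our knowledge, the spectrum of $\E$ itself at or beyond the threshold has not been determined for a closed curve.

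We show that it is governed by the zero modes of a one-dimensional operator transverse to $\Sigma$. They describe waves that are trapped at distance $O(\ep)$ from $\Sigma$ and travel along it with momentum of order $1/\ep$. Such waves are invisible in the strong limit, but their energies can stay in the gap. There are three regimes.
\begin{itemize}
\item For non-critical couplings, the gap spectrum of $\E$ consists, up to $O(\ep^{1/2})$, of that of $\D$ and of finitely many explicit arithmetic progressions.
\item If the couplings cross a critical value transversally, the eigenvalues fill the gap uniformly, with a density proportional to $\log(1/\ep)$.
\item For constant critical couplings, they fill one side of the point $-m\tau/\eta$, with a density proportional to $\ep^{-1/2}$.
\end{itemize}

The proofs rest on an a priori decomposition of the domain of $\E$ that is uniform in $\ep$, and use no boundary integral operators. Two ingredients are borrowed. The conjugation by the transverse transfer matrix comes from \cite{Hu,CLMT}. The rotating frame and the projection on a transverse eigenfunction are standard for thin waveguides; see, e.g., \cite{BBKO,LOR}. The zero modes themselves are known from straight graphene waveguides \cite{HRP,ELP} and from the Zakharov--Shabat system \cite{KS1,KS2}.

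\subsection*{Organization of the paper}
The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:prelim} collects the tools. The decomposition is proved in Section~\ref{sec:dec}. Sections~\ref{sec:noncrit} and~\ref{sec:crit} treat the non-critical and the critical case. Section~\ref{sec:final} lists what remains open. Appendix~\ref{app} deals with single-lobe profiles.

\section{Main results}\label{sec:main}

\subsection{The transverse operator}
Write $\mathbf n=(\cos\alpha,\sin\alpha)$, so that $\kappa=\alpha'$ is the curvature. Fix $\beta>0$ such that $(s,p)$ are coordinates on $\{|p|\le\beta\}$. There we represent a spinor $\psi$ by
\[
\cU\psi=(1+p\kappa)^{1/2}\diag(1,-i)\,e^{i\alpha\sigma_3/2}\psi .
\]
The map $\cU$ is unitary onto $L^2(ds\,dp)$, and $\cU\psi$ is antiperiodic in $s$. Inner products are linear in the second argument. We put $P=-i\partial_s$ and $\varphi^\ep(p)=\ep^{-1/2}\varphi(p/\ep)$.

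For $\xi\in\R$ consider the real self-adjoint operator in $L^2(\R;\C^2)$
\[
A(s,\xi)=i\sigma_2\partial_t+\xi\sigma_1+Q(s,t),\qquad Q(s,t)=h(t)\,(\eta+\tau\sigma_3+\lambda\sigma_1)(s).
\]
The fundamental matrix of $A(s,0)\varphi=0$ is
\[
U(s,t)=\exp\left[H(t)\begin{pmatrix}\lambda&\eta-\tau\\-\eta-\tau&-\lambda\end{pmatrix}\right],\qquad H(t)=\int_{-1}^th .
\]
With $\sinc x=x^{-1}\sin x$, the diagonal entries of $T(s):=U(s,1)$ are
\[
c_\pm(s)=\cos\sqrt d\pm\lambda\sinc\sqrt d .
\]
We call $s$ \emph{critical} if $c_+(s)c_-(s)=0$. This is the notion of \cite{CLMT}, expressed through the couplings before renormalization. For $\lambda=0$ it means $\sqrt d\in\pi(\mathbb N_0+\frac12)$.

A \emph{Klein mode} at $s$ is a pair $(\xi,\varphi)$ with $\xi\ne0$ and $\varphi\in\ker A(s,\xi)$ real and normalized; we identify $\pm\varphi$. Its \emph{velocity} is $v=\ip\varphi{\sigma_1\varphi}$. Our standing assumption is:
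\begin{equation}\tag{R}\label{R}
\text{every Klein mode, at every $s$, has non-zero velocity.}
\end{equation}
We call the potential \emph{standard} if $\lambda=0$ and $h\ge0$ is first non-decreasing and then non-increasing. The next statement is essentially due to Klaus and Shaw \cite{KS1,KS2}; a proof is given in Appendix~\ref{app}.

\begin{proposition}\label{prop:KS}
Standard potentials satisfy \eqref{R}. The number of their Klein modes at $s$ is $2\,\#\{j\in\mathbb N_0:(j+\frac12)^2\pi^2<d(s)\}$.
\end{proposition}

For constant couplings with $h\ge0$ and any $\tau,\lambda$, assumption \eqref{R} holds for almost every $\eta$. Indeed, an eigenvalue $\mu$ of $A$ satisfies $\partial_\eta\mu>0$ and $\partial_\xi\mu=v$, so Sard's theorem applies to the curves $\mu=0$.

\subsection{The non-critical case}
Suppose that no point is critical. The operator $\D$ acts as $D_0$ on those $\psi\in H^1(\R^2\setminus\Sigma;\C^2)$ that satisfy
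\[
(\cU\psi)(s,0+)=T(s)\,(\cU\psi)(s,0-).
\]
This is the limit operator of \cite{CLMT}. Under \eqref{R} the Klein modes form $n\ge0$ smooth families $(\xi_j(s),\varphi_j(s,\cdot))$ with velocities $v_j(s)$; see Section~\ref{sec:fibre}. Put
\[
\Pi_j=P-\xi_j/\ep,\qquad w_j=m\ip{\varphi_j}{\sigma_3\varphi_j}-\kappa\xi_j\ip{\varphi_j}{t\sigma_1\varphi_j}.
\]
On scalar antiperiodic $H^1$ functions of $s$ we define the self-adjoint operators
\[
\K_j=\tfrac12(v_j\Pi_j+\Pi_jv_j)+w_j .
\]
Solving the first-order equation shows that the eigenvalues of $\K_j$ are
\begin{equation}\label{eq:ladder}
\Big(\int_\Sigma\frac{ds}{v_j}\Big)^{-1}\Big((2k+1)\pi-\frac1\ep\int_\Sigma\xi_j\,ds+\int_\Sigma\frac{w_j}{v_j}\,ds\Big),\qquad k\in\Z .
\end{equation}
Fix $\chi\in C_c^\infty(-\beta,\beta)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\beta/2,\beta/2]$, and set $\cJ_ja=\cU^{-1}(\chi(p)\,a(s)\,\varphi_j^\ep)$. Both $\K_j$ and $\cJ_j$ depend on $\ep$.

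\begin{theorem}\label{thm:noncrit}
Assume \eqref{R} and that no point is critical. Then $\D$ is self-adjoint and, locally uniformly in $z\in\C\setminus\R$,
\[
\Big\|(\E-z)^{-1}-(\D-z)^{-1}-\sum_{j=1}^n\cJ_j(\K_j-z)^{-1}\cJ_j^*\Big\|=O(\ep^{1/2}).
\]
\end{theorem}

We write $N(\mathscr H;I)$ for the dimension of the spectral subspace of $\mathscr H$ in $I$.

\begin{corollary}\label{cor:ladder}
Under the same assumptions let $\mathscr H_\ep=\D\oplus\K_1\oplus\dots\oplus\K_n$. For every compact subinterval $I_0$ of the gap there is $C$ such that, for all $(a,b)\subset I_0$ and small $\ep$,
\[
N\big(\mathscr H_\ep;(a+C\sqrt\ep,b-C\sqrt\ep)\big)\le N\big(\E;(a,b)\big)\le N\big(\mathscr H_\ep;(a-C\sqrt\ep,b+C\sqrt\ep)\big).
\]
\end{corollary}

\begin{remark}
For $n=0$ the theorem gives norm resolvent convergence, as in \cite{BHS2}. For $n\ge1$ the progressions \eqref{eq:ladder} sweep through the gap as $\ep\to0$. Every point of the gap is then a limit of eigenvalues along some sequence of values of $\ep$.

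It was observed in \cite{CLMT} that infinitely many potentials have the same limit, and this was tentatively attributed to the Klein effect. The spectra tell these potentials apart. For instance, the standard electrostatic potentials with constant non-critical strengths $\eta>0$ and $\eta+2\pi$ have the same $\D$, but the second has four more progressions.
\end{remark}

\subsection{The critical case}
From now on $I$ is an open interval whose closure lies in the gap. At a critical point, $\det T=1$ gives $(\eta^2-\tau^2)\sinc^2\sqrt d=1$. In particular $|\eta|>|\tau|$, and we may define
\[
z_*=-\frac{m\tau}\eta,\qquad
\gamma_+=-2\,\frac{\eta-\tau}\eta\int_{-1}^1U_{11}U_{21}\,dt,\qquad
\gamma_-=2\,\frac{\eta+\tau}\eta\int_{-1}^1U_{12}U_{22}\,dt .
\]

\begin{theorem}\label{thm:log}
Assume \eqref{R} and that all zeros of $c_+$ and $c_-$ are simple. Then, as $\ep\to0$,
\[
N(\E;I)=\frac{|I|}{2\pi}\Bigg(\sum_{\varsigma=\pm}\ \sum_{s:\,c_\varsigma(s)=0}\frac{|\eta\sinc\sqrt d\,|}{|c_\varsigma'|}(s)+o(1)\Bigg)\log\frac1\ep .
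\]
\end{theorem}

\begin{theorem}\label{thm:sqrt}
Assume \eqref{R}, that the couplings are constant and critical, and that $\gamma_\varsigma\neq0$ for each sign $\varsigma$ with $c_\varsigma=0$. Then, as $\ep\to0$,
\[
N(\E;I)=\frac{\ell}{2\pi\sqrt\ep}\sum_{\varsigma:\,c_\varsigma=0}\big|\{y>0: z_*-\gamma_\varsigma y^2\in I\}\big|+o(\ep^{-1/2}).
\]
\end{theorem}

For standard potentials, Appendix~\ref{app} shows that $\gamma_+=\gamma_-$ is non-zero and has the sign of $\eta$. The three theorems therefore cover \emph{all} constant couplings, and all variable ones with $d'\ne0$ at the critical points. In this case Theorem~\ref{thm:log} reads
\[
N(\E;I)=\frac{2|I|}{\pi}\Big(\sum_{s\ \mathrm{critical}}\frac{|\eta(s)|}{|d'(s)|}+o(1)\Big)\log\frac1\ep .
\]
For constant critical couplings with $\lambda=0$, the essential spectrum of the $\delta$-shell operator meets the gap only at $z_*$ \cite{BHOP}. By Theorem~\ref{thm:sqrt}, the spectra of the approximating operators fill the whole interval between $z_*$ and one edge of the gap.

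\section{Preliminaries}\label{sec:prelim}

Constants implied by $\lesssim$ and $O(\cdot)$ never depend on $\ep$. Matrix functions of $t$ are evaluated at $t=p/\ep$ when they act on functions of $p$.

\subsection{Commutators and negligible maps}
Let $f$ be Lipschitz and let $\mathsf m(s)$ be a constant plus $\int e^{i\omega s}\hat{\mathsf m}(\omega)\,d\omega$; on the circle the integral is a sum. Both may take values in the bounded operators in the variable $p$, provided one of them is scalar. From $[f(P),e^{i\omega s}]=e^{i\omega s}(f(P+\omega)-f(P))$ we get
\begin{equation}\label{eq:comm}
\|[f(P),\mathsf m]\|\le\operatorname{Lip}(f)\int|\omega|\,\|\hat{\mathsf m}(\omega)\|\,d\omega .
\end{equation}

A family of operators between Hilbert spaces, indexed by $\ep$, is called \emph{negligible} if for each $\theta>0$ there is $R$ such that, for all small $\ep$, it is the sum of an operator of norm at most $\theta$ and one of rank at most $R$. This property is stable under sums and under composition with uniformly bounded operators. A fixed compact operator is negligible. When a function depending linearly on $\psi\in\dom\E$ is called negligible, we refer to the graph norm $\gn\psi=(\|\E\psi\|^2+\|\psi\|^2)^{1/2}$.

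\subsection{Tubular coordinates}
With $g=(1+p\kappa)^{-1}$ one computes
\begin{equation}\label{eq:L}
L:=\cU\E\cU^{-1}=\cL+m\sigma_3+\sigma_1\big((g-1)P+\tfrac12(Pg)\big),\qquad
\cL:=i\sigma_2\partial_p+\sigma_1P+\ep^{-1}Q .
\end{equation}
We let $\cL$ act for all $p\in\R$ and put $\fn u=(\|\cL u\|^2+\|u\|^2)^{1/2}$.

\begin{lemma}\label{lem:flat}
Let $\chi_1\in C_c^\infty(-\beta,\beta)$ equal $1$ near $0$. For small $\ep$,
\[
\fn{\cU\chi_1\psi}+\|(1-\chi_1)\psi\|_{H^1}\lesssim\gn\psi .
\]
Moreover, $\psi\mapsto(1-\chi_1)\psi$ is negligible on $\ran1_I(\E)$.
\end{lemma}

\begin{proof}
The potential vanishes on the support of $1-\chi_1$, and its product with $p$ is uniformly bounded. Hence $D_0((1-\chi_1)\psi)$ and $D_0(p\chi_1\psi)$ are $O(\gn\psi)$, and both functions are bounded in $H^1$. Thus $\|pP\,\cU\chi_1\psi\|\lesssim\gn\psi$, and the estimate follows from \eqref{eq:L}.

Let $I$ have centre $E_0$ and half-length $l$, so that $l<|m|-|E_0|$. Let $\zeta$ be smooth, equal to $0$ near the origin and to $1$ near infinity. For large $r$, the operator $Y=\zeta(\cdot/r)1_I(\E)$ satisfies $(D_0-E_0)Y=Y(\E-E_0)+O(1/r)$. Therefore $(|m|-|E_0|-l)\|Y\|\lesssim1/r$. Rellich's theorem on a large disc concludes the proof.
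\end{proof}

\subsection{Klein modes and transfer matrices}\label{sec:fibre}
The essential spectrum of $A(s,\xi)$ is $\R\setminus(-|\xi|,|\xi|)$, and its eigenvalues are simple. Let $T(s,\xi,\mu)$ be the transfer matrix of $A(s,\xi)\varphi=\mu\varphi$ from $t=-1$ to $t=1$. Put $F(s,\xi)=T_{11}(s,\xi,0)$ for $\xi>0$ and $F(s,\xi)=T_{22}(s,\xi,0)$ for $\xi<0$. Then $F(s,0\pm)=c_\pm(s)$.

Up to sign, $F$ is the Wronskian of two solutions $\varphi_\pm$ of $A\varphi=0$ decaying at $\pm\infty$. For bounded $\xi$ they satisfy $|\varphi_\pm(t)|\le Ce^{\mp|\xi|t}$ on all of $\R$. The Schur test for the Green function gives, for bounded $\xi$,
\begin{equation}\label{eq:green}
\|A(s,\xi)\varphi\|\ge c\,|\xi|\,|F(s,\xi)|\,\|\varphi\| .
\end{equation}
For large $\xi$ we have $\|A(s,\xi)\varphi\|\ge(|\xi|-\|Q\|_\infty)\|\varphi\|$.

The Klein modes correspond to the zeros of $F$. There are finitely many at each $s$, since $F(s,\cdot)$ is the restriction of a non-zero entire function on each half-line. The eigenvalue through $0$ has $\xi$-derivative $v$, so under \eqref{R} each mode continues smoothly to nearby $s$. If no point is critical, the zero set of $F$ is compact. It is then a union of smooth graphs $\xi_1<\dots<\xi_n$ over $\Sigma$, and the sign of $\varphi_j$ can be fixed by its value at $t=-1$.

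Since $U$ is real and $\det U=1$, we have $U^\top(i\sigma_2\partial_t+Q)U=i\sigma_2\partial_t$. This has two consequences. First,
\begin{equation}\label{eq:H1}
\|U^{-1}u\|_{H^1}\lesssim\fn u+\|Pu\| .
\end{equation}
Second, for fixed $s_0$ the matrix $G(s,t)=U(s,t)U(s_0,t)^{-1}$ satisfies
\begin{equation}\label{eq:G}
G^\top\cL G=i\sigma_2\partial_p+\ep^{-1}Q(s_0,\cdot)+G^\top\sigma_1G\,P+G^\top\sigma_1(PG).
\end{equation}

\section{A decomposition of the domain}\label{sec:dec}

We put $\|a\|_j=\|\Pi_ja\|+\|a\|$. In the next lemma, functions supported over an arc may be regarded as antiperiodic or, after extension by zero, as defined for $s\in\R$. The proof is the same in both cases.

\begin{lemma}\label{lem:dec}
Assume \eqref{R} and fix $s_0$. If $s_0$ is not critical, let $\zeta=0$. Otherwise let $\zeta\in C_c^\infty(\R)$ equal $1$ near $0$ and vanish near the momenta $\xi_j(s_0)$ of the Klein modes at $s_0$. There is an open arc $\Gamma\ni s_0$ such that the following holds for $u\in H^1$ supported in $\Gamma\times[-\beta,\beta]$.
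\begin{enumerate}
\item[(i)] If $s_0$ is not critical, then $u=u_0+\sum_ja_j\varphi_j^\ep$, where $u_0$ and $a_j$ are supported over a slightly larger arc and
\[
\|U^{-1}u_0\|_{H^1}+\sum_j\|a_j\|_j\lesssim\fn u .
\]
\item[(ii)] In any case, $u\mapsto(1-\zeta(\ep P))u$ is negligible with respect to $\fn\cdot$.
\end{enumerate}
\end{lemma}

\begin{proof}
We shall choose a small $\delta_1$ and then a small $\delta_2$. Constants denoted by $C$ are independent of both. Take a smooth map into $(s_0-\delta_2,s_0+\delta_2)$ that is the identity near $s_0$ and equals $s_0$ outside a compact arc. We compose $Q$, $U$, $\xi_j$ and $\varphi_j$ with this map. If $\Gamma$ is small, this does not change $\cL u$.

Let $\zeta_j$ be smooth, equal to $1$ near $\xi_j(s_0)$, and supported within $\delta_1$ of that point. The supports of $\zeta$ and of the $\zeta_j$ are taken disjoint. Put $\zeta_0=1-\zeta-\sum_{j\ge1}\zeta_j$ and $u_j=\zeta_j(\ep P)u$. By \eqref{eq:comm}, the commutator $[\zeta_j(\ep P),\ep^{-1}Q]$ is uniformly bounded. Hence $\fn{u_j}\lesssim\fn u$ for $j\ge0$.

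\emph{Step 1: frequencies near a Klein mode.} Fix $j\ge1$. Write $u_j=a_j\varphi_j^\ep+r$, with $r$ orthogonal to $\varphi_j^\ep$ for each $s$. In the variable $t$ we have exactly
\[
\cL=\ep^{-1}A(s,\xi_j(s))+\sigma_1\Pi_j .
\]
The operator $A(s,\xi_j(s))$ is uniformly invertible on $\varphi_j^\perp$, so
\[
\ep^{-1}\|r\|\le C\big(\|\Pi_ja_j\|+\|\Pi_jr\|\big)+O(\fn u).
\]
Taking the inner product of $\cL u_j$ with $\varphi_j^\ep$ in $p$, and using $v_j\ne0$, we also get
\[
\|\Pi_ja_j\|\le C\|\Pi_jr\|+O(\fn u).
\]

Let $\tilde\zeta$ equal $1$ on the support of $\zeta_j$ and be supported within $2\delta_1$ of $\xi_j(s_0)$. Let $\pi(s)$ be the projection on $(\varphi_j^\ep)^\perp$. Then $(1-\tilde\zeta(\ep P))r=[\pi,\tilde\zeta(\ep P)]u_j$. By \eqref{eq:comm} and $\|\ep Pu_j\|\lesssim\|u\|$, this function and its image under $\ep P$ are $O(\ep\|u\|)$. Since $\|\ep\Pi_j\tilde\zeta(\ep P)\|\le C(\delta_1+\delta_2)$, we obtain
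\[
\|\Pi_jr\|\le C(\delta_1+\delta_2)\,\ep^{-1}\|r\|+O(\fn u).
\]
For small $\delta_1,\delta_2$, the three inequalities give $\|a_j\|_j+\|\Pi_jr\|+\ep^{-1}\|r\|\lesssim\fn u$. Hence $\|Pr\|\lesssim\fn u$. As $\cL(a_j\varphi_j^\ep)=\sigma_1\Pi_j(a_j\varphi_j^\ep)$, we also have $\fn r\lesssim\fn u$.

\emph{Step 2: the other frequencies.} Choose $\zeta_*\in C_c^\infty(\R)$ with $\zeta_*\zeta_0=0$, equal to $1$ near each $\xi_j(s_0)$, and also near $0$ if $s_0$ is critical. Let $\cL_0$ be $\cL$ with $Q$ frozen at $s_0$. By \eqref{eq:green} and the bound for large $\xi$,
\[
\|Py\|\le C_1\big(\|\cL_0y\|+\ep^{-1}\|\zeta_*(\ep P)y\|\big),
\]
where $C_1$ depends on $\delta_1$ but not on $\delta_2$. We take $y=G^{-1}u_0$. Then $\zeta_*(\ep P)y=[\zeta_*(\ep P),G^{-1}]u_0=O(\ep\|u\|)$. Moreover $|G-1|\le C\delta_2$, so \eqref{eq:G} gives
\[
\|\cL_0y\|\le C\delta_2\|Py\|+O(\fn u).
\]
For small $\delta_2$ it follows that $\|Pu_0\|\lesssim\fn u$.

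\emph{Step 3: conclusion.} We add the remainders $r$ to $u_0$ and apply \eqref{eq:H1}. This yields
\[
(1-\zeta(\ep P))u=u_0+\sum_ja_j\varphi_j^\ep
\]
with the bounds in (i). Now multiply by a cut-off in $s$ that equals $1$ on $\Gamma$ and is supported where the coefficients were not modified. If $\zeta=0$, this proves (i). In general, the cut-off changes the left-hand side by $O(\ep\|u\|)$, by \eqref{eq:comm}. We may also multiply by a cut-off in $p$ at no cost. The functions $U^{-1}u_0$ and $a_j\exp(-\frac i\ep\int^s\xi_j)$ are bounded in $H^1$, so Rellich's theorem gives (ii).
\end{proof}

\section{The non-critical case}\label{sec:noncrit}

\begin{proof}[Proof of Theorem~\ref{thm:noncrit}]
Let $\omega=e^{-c|p|/\ep}$ on $\{|p|<\beta\}$ and $\omega=0$ elsewhere, where $0<2c<|\xi_j|$ for all $j$ and $s$. The trace inequality gives
\begin{equation}\label{eq:trace}
\|\omega u\|\lesssim\ep^{1/2}\|u\|_{H^1(\R^2\setminus\Sigma)} .
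\end{equation}
Take $\chi_1$ in Lemma~\ref{lem:flat} with $\chi\chi_1=\chi_1$. By Lemma~\ref{lem:dec}(i) and a partition of unity in $s$, every $\psi\in\dom\E$ can be written as
\begin{equation}\label{eq:dec}
\psi=\psi_0+\sum_j\cJ_ja_j,\qquad\psi_0=(1-\chi_1)\psi+\cU^{-1}(\chi Uy),
\end{equation}
with $\|y\|_{H^1}+\sum_j\|a_j\|_j\lesssim\gn\psi$. In particular $\|\omega\psi_0\|\lesssim\ep^{1/2}\gn\psi$.

\emph{Step 1: self-adjointness.} The operator $\D$ is symmetric because $T^\top\sigma_2T=\sigma_2$. Apply \eqref{eq:dec} to $\psi=(\E-z)^{-1}f$ and let $\ep\to0$ along a subsequence. The terms $\cJ_ja_j$ concentrate on $\Sigma$, so they tend weakly to $0$. The matrix $U(s,p/\ep)$ tends boundedly to $1$ for $p<0$ and to $T(s)$ for $p>0$. Hence $\psi$ has a weak limit in $\dom\D$, and this limit solves $(\D-z)\psi=f$. Thus $\D$ is self-adjoint. By the closed graph theorem, its graph norm is equivalent to the norm of $H^1(\R^2\setminus\Sigma)$.

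\emph{Step 2: the trapped waves.} Since $g-1=-\kappa\ep t+O(\ep^2t^2)$, formula \eqref{eq:L} gives
\[
\cU(\E-z)\cJ_jb=\chi\big[\sigma_1\Pi_j(b\varphi_j)+(m\sigma_3-\kappa\xi_jt\sigma_1-z)\,b\varphi_j\big]^\ep+e,
\]
with $\|\omega^{-1}e\|\lesssim\ep\|b\|_j$. Consequently
\begin{gather}
\|\omega^{-1}\cJ_jb\|+\|\omega^{-1}(\E-z)\cJ_jb\|\lesssim\|b\|_j,\label{eq:conc}\\
\ip{\cJ_ka}{(\E-z)\cJ_jb}=\delta_{jk}\ip a{(\K_j-z)b}+O(\ep)\|a\|_k\|b\|_j,\label{eq:form}\\
\ip{\cJ_ka}{\cJ_jb}=\delta_{jk}\ip ab+O(\ep)\|a\|_k\|b\|_j.\label{eq:iso}
\end{gather}
For $k=j$ we used that $\varphi_j$ is real, so that $\ip{\varphi_j}{\sigma_1\partial_s\varphi_j}=v_j'/2$. For $k\ne j$, the term containing $\Pi_jb$ drops out because
\[
(\xi_j-\xi_k)\ip{\varphi_k}{\sigma_1\varphi_j}=\ip{\varphi_k}{(A(s,\xi_j)-A(s,\xi_k))\varphi_j}=0 .
\]
The other terms have the form $\ip a{\mathsf mb}$ with $\mathsf m$ smooth. They are $O(\ep)\|a\|_k\|b\|_j$, as one sees by inserting $1=\ep(\Pi_k-\Pi_j)/(\xi_j-\xi_k)$.

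\emph{Step 3: the term $\psi_0$.} Let $\psi=(\E-z)^{-1}f$ and $u=(\D-\bar z)^{-1}f'$, with $f,f'$ unit vectors. As in \cite{Hu,CLMT}, define $\tilde u$ by
\[
\cU\tilde u=U\,\cU u\quad(-\ep<p<0),\qquad\cU\tilde u=UT^{-1}\cU u\quad(0<p<\ep),
\]
and by $\tilde u=u$ elsewhere. The transmission condition gives $\tilde u\in H^1(\R^2)$. By \eqref{eq:trace}, $\|\tilde u-u\|+\|\omega\tilde u\|\lesssim\ep^{1/2}$. Since $(i\sigma_2\partial_p+\ep^{-1}Q)U=i\sigma_2U\partial_p$, we have $(\E-\bar z)\tilde u=f'+e'$, where $e'$ is supported in $\{|p|\le\ep\}$ and $\|e'\|\lesssim1$. Therefore
\[
\ip f{\tilde u}=\ip{\psi_0}{f'+e'}+\sum_j\ip{(\E-z)\cJ_ja_j}{\tilde u}=\ip{\psi_0}{f'}+O(\ep^{1/2}),
\]
by \eqref{eq:dec} and \eqref{eq:conc}. This means that $\psi_0=(\D-z)^{-1}f+O(\ep^{1/2})$.

\emph{Step 4: the amplitudes.} Let $b=(\K_j-\bar z)^{-1}b'$ with $\|b'\|=1$. Then $\|b\|_j\lesssim1$, because $v_j$ does not vanish. By \eqref{eq:dec}, \eqref{eq:conc} and \eqref{eq:form},
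\[
\ip f{\cJ_jb}=\ip\psi{(\E-\bar z)\cJ_jb}=\ip{a_j}{b'}+O(\ep^{1/2}).
\]
Hence $a_j=(\K_j-z)^{-1}\cJ_j^*f+O(\ep^{1/2})$. Inserting Steps 3 and 4 in \eqref{eq:dec} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ladder}]
Let $\cJ=(1,\cJ_1,\dots,\cJ_n)$ and $\Phi(x)=(1+(x-E_0)^2)^{-1}$. The imaginary part of the theorem at $z=E_0+i$ reads
\[
\Phi(\E)=\cJ\Phi(\mathscr H_\ep)\cJ^*+O(\ep^{1/2}).
\]
The first term on the right has the same non-zero spectrum, with multiplicities, as $\Phi(\mathscr H_\ep)^{1/2}\cJ^*\cJ\Phi(\mathscr H_\ep)^{1/2}$. The latter equals $\Phi(\mathscr H_\ep)+O(\ep^{1/2})$, by \eqref{eq:trace}, \eqref{eq:conc} and \eqref{eq:iso}. The min-max principle now proves the claim for intervals whose length is bounded below.

The spectrum of $\D$ in the gap is discrete, since $\dom\D\subset H^1(\R^2\setminus\Sigma)$ \cite[Proposition~3.9]{BHOP}. By \eqref{eq:ladder}, the number of eigenvalues of $\mathscr H_\ep$ in a compact part of the gap is thus bounded in $\ep$. So there is a point $a_0$ of the gap, to the left of $I_0$, whose distance from $I_0$, from $\sigma(\mathscr H_\ep)$ and from $-|m|$ is bounded below. The general case follows from $(a,b)=(a_0,b)\setminus(a_0,a]$.
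\end{proof}

\section{The critical case}\label{sec:crit}

At a critical point, \eqref{eq:green} degenerates as $\xi\to0$. We first describe the eigenvalue of $A$ that is responsible for this.

\subsection{The soft band}

\begin{lemma}\label{lem:soft}
Let $c_\varsigma(s_0)=0$. There are $\nu_0,\delta_0>0$ and a smooth function $\nu_\varsigma$ on $[s_0-\delta_0,s_0+\delta_0]\times[0,\delta_0]$ with the following property. For $0<\varsigma\xi\le\delta_0$, the spectrum of $A(s,\xi)$ in $[-\nu_0|\xi|,\nu_0|\xi|]$ consists of the simple eigenvalue $|\xi|\,\nu_\varsigma(s,|\xi|)$. At $(s_0,0)$,
\[
\nu_\varsigma=0,\qquad\partial_1\nu_\varsigma=-\frac{c_\varsigma'}{\eta\sinc\sqrt d},\qquad\partial_2\nu_\varsigma=-\gamma_\varsigma .
\]
\end{lemma}

\begin{proof}
Conjugation by $i\sigma_2$ changes the signs of $\xi$, $\tau$ and $\lambda$, so we may take $\varsigma=+$. For $\mu=\xi\nu$ put $\varkappa=\xi\sqrt{1-\nu^2}$ and $\mathsf b=\nu/(1+\sqrt{1-\nu^2})$. An eigenfunction, suitably scaled, has the form
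\begin{equation}\label{eq:Phi}
\Psi=e^{\varkappa(t+1)}\binom1{\mathsf b}\quad(t\le-1),\qquad\Psi=\mathsf a\,e^{-\varkappa(t-1)}\binom{\mathsf b}1\quad(t\ge1).
\end{equation}
Such a function exists if and only if
\[
T_{11}+(T_{12}-T_{21})\mathsf b-T_{22}\mathsf b^2=0,\qquad T=T(s,\xi,\xi\nu).
\]
This equation is smooth up to $\xi=0$. At $(s_0,0)$ we have $T_{11}=0$ and $T_{12}-T_{21}=2\eta\sinc\sqrt d\ne0$, so $\nu=0$ is a simple root. The implicit function theorem gives $\nu_+$ and its derivatives. For the last one we use
\[
\partial_\xi T=T\int_{-1}^1U^{-1}\sigma_3U\,dt,
\]
whose upper left entry is $-2T_{12}\int_{-1}^1U_{11}U_{21}\,dt$.
\end{proof}

Let $0<\varsigma\ep k\le\delta$ with $\delta$ small. Below, $\phi_k$ denotes the real normalized multiple of one of the functions
\[
p\mapsto\Psi(s_0,\ep k;p/\ep)\qquad\text{or}\qquad p\mapsto(G^{-1}\Psi)(s_0+S(\ep k),\ep k;p/\ep),
\]
where $S$ is smooth and $S(0)=0$. The restriction of $\Psi$ to $[-1,1]$ depends smoothly on $(s,\xi)$ up to $\xi=0$, and this interval carries a fraction $O(\delta)$ of $\|\Psi\|^2$. Hence \eqref{eq:Phi} gives, in both cases,
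\begin{equation}\label{eq:phi}
\|e^{|kp|/2}\phi_k\|+|k|\,\|\partial_k\phi_k\|\lesssim1,\qquad\|(1+|kp|)(\phi_k-\phi_k^0)\|\lesssim\delta^{1/2}.
\end{equation}
Here, for $k>0$, $\phi_k^0$ is the normalized multiple of
\[
e^{-|kp|}\big(1_{p<0}\,e_1+T_{21}(s_0)\,1_{p>0}\,e_2\big).
\]
For $k<0$ the indices $1$ and $2$ are exchanged. Since $T_{12}T_{21}=-1$, we have $T_{21}^2=(\eta+\tau)/(\eta-\tau)$. Therefore
\begin{equation}\label{eq:pol}
m\ip{\phi_k^0}{\sigma_3\phi_k^0}=z_*,\qquad\phi_k^0(p)\cdot\sigma_1\phi_{k'}^0(p)=0\quad\text{if }kk'>0 .
\end{equation}
The form \eqref{eq:Phi} also shows that $\ip{\phi_k}{\mathsf m\phi_k}$ is a smooth function of $|\ep k|\in[0,\delta]$, for every bounded matrix $\mathsf m(t)$ that is constant on $t\le-1$ and on $t\ge1$.

Fix a large $k_0$. Let $\Lambda$ be the set of frequencies with $k_0\le|k|\le\delta/\ep$ whose sign $\varsigma$ satisfies $c_\varsigma(s_0)=0$. For $b\in L^2(\Lambda)$, let $Jb$ be the function whose Fourier transform in $s$ is $b(k)\phi_k(p)$. Then $J$ is an isometry. For a sign with $c_\varsigma(s_0)\neq0$ we put $\phi_k=0$, and \eqref{eq:green} replaces Lemma~\ref{lem:soft}.

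\subsection{Comparison of counting functions}
Let $I$ have centre $E_0$ and half-length $l$, and put $z=E_0+i$. Denote by $I_\theta$ the concentric interval of half-length $l+\theta$.

\begin{lemma}\label{lem:count}
Let $\K$ be self-adjoint with compact resolvent. Let $B$ map $L^2(\R^2;\C^2)$ into the space of $\K$, with $\|B\|\le1+\theta$ and $\theta$ small. Suppose that:
\begin{enumerate}
\item[(a)] $B(\E-z)^{-1}-(\K-z)^{-1}B$ is the sum of an operator of norm at most $\theta$ and one of rank at most $R$;
\item[(b)] $\|B\psi\|\ge(1-\theta)\|\psi\|$ on a subspace of $\ran1_I(\E)$ of codimension at most $R$;
\item[(c)] $\|B^*b\|\ge(1-\theta)\|b\|$ on a subspace of $\ran1_I(\K)$ of codimension at most $R$.
\end{enumerate}
Then $N(\K;I_{-C\theta})-2R\le N(\E;I)\le N(\K;I_{C\theta})+2R$, where $C$ depends only on $l$.
\end{lemma}

\begin{proof}
By (a) and (b), on a subspace of $\ran1_I(\E)$ of codimension at most $2R$ we have
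\[
\|(\K-z)^{-1}Bf\|\ge\big((1-\theta)(1+l^2)^{-1/2}-\theta\big)\|f\| .
\]
There $B$ is injective and $\|f\|\ge\|Bf\|/(1+\theta)$. The min-max principle for $|\K-z|^{-1}$ gives the upper bound. The lower bound follows in the same way from (c) and the adjoint of (a).
\end{proof}

In both applications we choose $\delta$, then $k_0$, then $\ep$. Constants denoted by $C$ or implied by $\lesssim$ and $O(\cdot)$ are independent of all three, while $C_\delta$ may depend on $\delta$. A linear function of $\psi$ is called \emph{small} if it is the sum of a negligible one and of one bounded by $C_\delta k_0^{-1}\gn\psi$. We shall verify (a)--(c) with $\theta=C\delta^{1/2}$ and with $R$ independent of $\ep$.

\subsection{Constant couplings}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Here $\cL$ is a Fourier multiplier in $s$, with frequencies in $\frac{2\pi}\ell(\Z+\frac12)$. We use the first choice of $\phi_k$. Then $\cL J=J\mu$, where $\mu$ is multiplication by
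\[
\mu(k)=|k|\,\nu_\varsigma(\ep|k|)=-\gamma_\varsigma\ep k^2(1+O(\delta)).
\]
Let $\K=\mu+z_*$ on $L^2(\Lambda)$, and let $B\psi=J^*u$ with $u=\cU\chi\psi$.

We claim that $u-JJ^*u$ is small. On the frequencies $k_0\le|k|\le\delta/\ep$ we have $\|P(u-JJ^*u)\|\lesssim\fn u$, by Lemma~\ref{lem:soft}. The part with $|k|<k_0$ is negligible, by \eqref{eq:H1} and Rellich's theorem. The part with $|k|>\delta/\ep$ is negligible, by Lemma~\ref{lem:dec}(ii) and a partition of unity. This proves the claim. Together with Lemma~\ref{lem:flat}, it gives (b). Condition (c) holds because $\|pJb\|\lesssim\|b\|/k_0$, by \eqref{eq:phi}.

Put $Y=L-\cL$, with $g$ extended to all $p$ so that $(g-1)/p$ and its $s$-derivatives are bounded. By \eqref{eq:phi}, $YJ$ is uniformly bounded. Moreover,
\begin{equation}\label{eq:JYJ}
J^*YJ=z_*+O(\delta^{1/2}+k_0^{-1}).
\end{equation}
To see this, replace $\phi_k$ by $\phi_k^0$, at a cost $O(\delta^{1/2})$. By \eqref{eq:pol}, the mass term then gives $z_*$, and $\sigma_1(g-1)P$ gives nothing between frequencies of equal sign. Between frequencies of opposite signs, only the Fourier coefficients of $(g-1)/p$ of order at least $2k_0$ contribute, and their sum is $O(k_0^{-1})$. Finally, $Pg=O(p)$ contributes $O(k_0^{-1})$.

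Now let $\psi=(\E-z)^{-1}f$ and $b=(\K-\bar z)^{-1}b'$. The term in which $\chi$ is differentiated is $O(k_0^{-1})$. Hence, up to $O(\delta^{1/2}+k_0^{-1})\|f\|\|b'\|$,
\begin{align*}
\ip{(\K-z)^{-1}Bf}{b'}&=\ip\psi{(\E-\bar z)B^*b}\approx\ip u{J(\mu-\bar z)b+YJb}\\
&\approx\ip{B\psi}{b'}+\ip{u-JJ^*u}{YJb}.
\end{align*}
Since $u-JJ^*u$ is small, this proves (a) for $k_0$ large.

The eigenvalues of $\K$ are $z_*-\gamma_\varsigma\ep k^2(1+O(\delta))$, and the frequencies have spacing $2\pi/\ell$. We apply Lemma~\ref{lem:count} and let first $\ep\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Transversal crossings}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
There are finitely many critical points. We work near one of them, $s_0$, with $x=s-s_0\in\R$. At the end we take the direct sum over all of them.

\emph{Step 1: a model operator.} If $c_\varsigma(s_0)=0$, then $\partial_1\nu_\varsigma\ne0$. We define $S(\xi)$ for $0\le\varsigma\xi\le\delta$ by
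\[
\nu_\varsigma(s_0+S(\xi),|\xi|)=0,\qquad S(0)=0 .
\]
For a non-critical sign we put $S=0$, and we extend $S$ by constants for $|\xi|>\delta$. Let $C_0\ge1$ be a Lipschitz constant of $S$, so that $|S|\le C_0\delta$. We use the second choice of $\phi_k$, and put
\[
X=x-S(\ep P).
\]
On functions of $k$, $X$ acts as $i\partial_k-S(\ep k)$.

Let $\varrho(x,p)$ be a product of two cut-offs, equal to $1$ on $\{|x|\le2C_0\delta,\ |p|\le\delta/2\}$ and supported in $\{|x|\le3C_0\delta,\ |p|\le\delta\}$. Write
\[
G^\top\sigma_1G=\sigma_1+xM_1(t)+M_2(x,t).
\]
We cut off $M_2=O(x^2)$ at scale $\delta$, outside $|x|\le3C_0\delta$, and call the resulting sum $M(x,t)$. By scaling,
\[
\int|\omega|\sup_t|\hat M_2|\,d\omega\lesssim\delta,\qquad\int\omega^2\sup_t|\hat M_2|\,d\omega\lesssim1 .
\]
We also extend $G$ smoothly from $|x|\le3C_0\delta$ to the line, with $G=1$ for large $|x|$. Define
\[
\cM=i\sigma_2\partial_p+\ep^{-1}Q(s_0,\cdot)+M(x,\cdot)P,
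\]
and let $\cM_0$ be the Fourier multiplier obtained by replacing $x$ with $S(\ep P)$. By \eqref{eq:G}, its fibre is a rescaling of $\ep^{-1}G^\top AG$ at the point $(s_0+S(\ep k),\ep k)$. Thus $\cM_0J=0$ and $J^*\cM_0=0$. Moreover, if $y$ has frequencies in $k_0\le|k|\le\delta/\ep$, Lemma~\ref{lem:soft} gives
\begin{equation}\label{eq:M0}
\|P(y-JJ^*y)\|\lesssim\|\cM_0y\| .
\end{equation}
Writing $S$ for $S(\ep P)$, we have
\[
e^{i\omega x}-e^{i\omega S}=i\int_0^\omega e^{i(\omega-\omega')x}Xe^{i\omega'S}\,d\omega',\qquad\|[X,e^{i\omega'S}]\|\lesssim\ep|\omega'| .
\]
We insert this in the Fourier representation of $M_2$. For $y$ as above, $\ep\|Py\|\le\delta\|y\|$, and we obtain
\begin{equation}\label{eq:MM0}
\|(\cM-\cM_0-M_1XP)y\|\lesssim\delta\,(\|XPy\|+\|y\|).
\end{equation}

For $b\in H^1_0(\Lambda)$ put $\|b\|_*=\|kXb\|+\|b\|$. By \eqref{eq:phi},
\begin{equation}\label{eq:Jb}
\|XPJb\|+\|pPJb\|+k_0\|XJb\|\lesssim\|b\|_* .
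\end{equation}
Let $q(k)=\ip{\phi_k}{M_1\phi_k}$. It is a smooth function of $|\ep k|$, so $q=q_\varsigma+O(\delta)$ for a constant $q_\varsigma$, and $kq'=O(\delta)$. As $\phi_k$ is real,
\begin{equation}\label{eq:diag}
J^*M_1XPJb=qX(kb)+\tfrac i2kq'b=q_\varsigma X(kb)+O(\delta)\|b\|_* .
\end{equation}
To find $q_\varsigma$, let $y=G^{-1}\Psi$. We differentiate the equation $G^\top AGy=|\xi|\nu_\varsigma G^\top Gy$ in $x$ at $x=S(\xi)$, pair with $y$, and let $\xi\to0$. This gives
\[
q_\varsigma=\varsigma\,\partial_1\nu_\varsigma(s_0,0)\ne0 .
\]

On each component of $\Lambda$ we now define
\[
\K=q_\varsigma\big(Xk-\tfrac i2\big)+z_*(s_0).
\]
The substitution $b(k)=|k|^{-1/2}\exp\big(-i\int^kS(\ep k')\,dk'\big)\,\tilde b(\log|k|)$ turns $\K$ into $iq_\varsigma\,\partial+z_*$ on an interval of length $\log(\delta/\ep k_0)$. We impose periodic conditions on $\tilde b$. The graph norm of $\K$ is equivalent to $\|\cdot\|_*$, and the contribution of this component to $N(\K;I)$ is
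\begin{equation}\label{eq:NK}
\frac{|I|}{2\pi|q_\varsigma|}\log\frac\delta{\ep k_0}+O(1).
\end{equation}

\emph{Step 2: the function $y=G^{-1}\varrho\,\cU\psi$ differs from $JJ^*y$ by a small term.} Apply Lemma~\ref{lem:dec} at $s_0$, with $\zeta$ supported in $|\xi|<\delta/2$. Let $\rho(x)$ be a cut-off equal to $1$ near $0$ and supported in the arc given by that lemma. The function $(1-\rho)y$ is supported over non-critical points, so it is negligible. We may therefore replace $y$ by $\rho y$. By \eqref{eq:G} and Lemma~\ref{lem:flat}, $\|\cM y\|\le C_\delta\gn\psi$.

Write $1=\vartheta_{\rm lo}+\vartheta+\vartheta_{\rm hi}$ with smooth functions of $k$, supported respectively in
\[
|k|\le2k_0,\qquad k_0\le|k|\le\delta/\ep,\qquad|k|\ge\delta/(2\ep),
\]
and with $k\vartheta'(k)$ uniformly bounded.

The function $\vartheta_{\rm hi}(P)y$ is negligible. This follows from Lemma~\ref{lem:dec}(ii), since $[G^{-1},\zeta(\ep P)]$ tends to $0$ in norm.

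The function $\vartheta_{\rm lo}(P)y$ is also negligible. Indeed, $\vartheta_{\rm lo}(P)MPy$ is bounded uniformly in $\ep$, so $U(s_0,\cdot)^{-1}\vartheta_{\rm lo}(P)y$ is bounded in $H^1$, as in \eqref{eq:H1}. It is supported in $|p|\le\delta$, and its product with $x$ is bounded in $L^2$.

It remains to treat $\tilde y=\vartheta(P)y$. By \eqref{eq:comm}, applied to $k\vartheta(k)$, we have $\|\cM\tilde y\|\le C_\delta\gn\psi$. Write $\tilde y=Ja+r$ with $a=J^*\tilde y$. From \eqref{eq:M0} and \eqref{eq:MM0},
\[
\|Pr\|\lesssim\|XPJa\|+\|XPr\|+C_\delta\gn\psi .
\]
Next we apply $J^*$ to \eqref{eq:MM0}. Using $J^*\cM_0=0$, \eqref{eq:Jb} and \eqref{eq:diag}, we get for small $\delta$
\[
\|XPJa\|\lesssim\|a\|_*\lesssim\|XPr\|+C_\delta\gn\psi .
\]
Finally, $Pr=f(P)y$, where $f(k)=k\vartheta(k)(1-\phi_k\ip{\phi_k}\cdot)$. This function is uniformly Lipschitz, by \eqref{eq:phi}. Let $\tilde x\in C_c^\infty(\R)$ equal $x$ on the support of $y$, with $|\tilde x|\lesssim\delta$. Commuting $x$ to the right of $f(P)$, and then $\tilde x$ back to the left, we find $\|xPr-\tilde xPr\|\le C_\delta\|y\|$. Since $|S|\le C_0\delta$,
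\[
\|XPr\|\lesssim\delta\|Pr\|+C_\delta\gn\psi .
\]
For small $\delta$, the last three inequalities give $\|Pr\|\le C_\delta\gn\psi$. Hence $\|r\|\le C_\delta k_0^{-1}\gn\psi$, which completes Step 2.

\emph{Step 3: the conditions of Lemma~\ref{lem:count}.} Let $B\psi=J^*G^\top\varrho\,\cU\psi$. Then
\[
B^*b=\cU^{-1}(\varrho GJb),\qquad B\psi=J^*y+O(\delta)\|\psi\| .
\]
The cut-offs of different critical points have disjoint supports, so the direct sum has norm at most $1+C\delta$. On $\ran1_I(\E)$, the difference between $\psi$ and the sum of the functions $\varrho\psi$ is negligible, by Lemmas~\ref{lem:flat} and~\ref{lem:dec}(ii). With Step 2 this gives (b).

From now on $b\in H^1_0(\Lambda)$, which is a subspace of fixed finite codimension in $\dom\K$. Let $\rho_1(x)$ be smooth, equal to $0$ for $|x|\le\frac32C_0\delta$ and to $1$ for $|x|\ge2C_0\delta$. By \eqref{eq:comm},
\[
\tfrac32C_0\delta\|\rho_1Jb\|\le\|\rho_1xJb\|\le C\|XJb\|+C_0\delta\|\rho_1Jb\|+C_\delta\ep\|b\| .
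\]
Together with \eqref{eq:Jb}, this shows that the $L^2$ norm of $Jb$ on $\{\varrho\ne1\}$ is at most $C_\delta k_0^{-1}\|b\|_*$. This proves (c).

By \eqref{eq:L} and \eqref{eq:G}, on the support of $\varrho$ we have
\begin{gather*}
G^\top(L-\bar z)G=\cM+Y+O(\delta)+O(\delta)\,pP,\\
Y=-i\sigma_1\partial_xG|_{x=0}+m\sigma_3-\kappa(s_0)\sigma_1pP-\bar z .
\end{gather*}
As $\phi_k$ is real, the first term of $Y$ has expectation $-iq/2$ in $\phi_k$. Using \eqref{eq:phi}, \eqref{eq:pol} and \eqref{eq:MM0}--\eqref{eq:diag}, we obtain
\[
\|(\cM+Y)Jb\|\lesssim\|b\|_*,\qquad J^*(\cM+Y)Jb=(\K-\bar z)b+O(\delta^{1/2})\|b\|_* .
\]
Let $\psi=(\E-z)^{-1}f$ and $b'=(\K-\bar z)b$. The term containing $[L,\varrho]$ is controlled by the bound on $\{\varrho\ne1\}$. Hence, up to $(C\delta^{1/2}+C_\delta k_0^{-1})\|f\|\|b'\|$,
\begin{align*}
\ip{(\K-z)^{-1}Bf}{b'}&=\ip\psi{(\E-\bar z)B^*b}\approx\ip y{(\cM+Y)Jb}\\
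&\approx\ip{B\psi}{b'}+\ip{y-JJ^*y}{(\cM+Y)Jb}.
\end{align*}
By Step 2, this proves (a) for $k_0$ large.

Lemma~\ref{lem:count} and \eqref{eq:NK} now show that the upper and lower limits of $N(\E;I)/\log(1/\ep)$ lie within $C\delta^{1/2}$ of $\sum|I|/(2\pi|q_\varsigma|)$. The sum runs over all critical points and their critical signs. We let $\delta\to0$ and insert the value of $|q_\varsigma|$ from Lemma~\ref{lem:soft}.
\end{proof}

\section{Final remark: cases left open}\label{sec:final}

Three situations are not covered. First, assumption \eqref{R} can fail for potentials that are not standard. With variable couplings, two Klein modes may then merge at some point of $\Sigma$, and we expect $\K_j$ to be replaced by a pseudodifferential operator with turning points. Second, for non-constant couplings we have not treated zeros of $c_\pm$ of higher order. Third, in three dimensions the Klein modes form curves in each cotangent plane of the shell. We expect of the order of $1/\ep$ eigenvalues in the gap there, but we have not proved this.

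\appendix
\section{Standard potentials}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:KS}]
We follow the idea of \cite{KS1,KS2}. By the symmetry used in Lemma~\ref{lem:soft}, it suffices to consider $\xi>0$. For $\varphi=(f,g)^\top$, the equation $A\varphi=0$ reads
\[
f'=\xi f+(\eta-\tau)hg,\qquad g'=-(\eta+\tau)hf-\xi g .
\]
A Klein mode has $g(-1)=0=f(1)$.

If $d\le0$, we may change the sign of $g$ so that both off-diagonal coefficients are non-negative. Then $f$ cannot vanish, and there is no mode.

If $d>0$, multiplying $g$ by a constant gives the Zakharov--Shabat system
\[
f'=\xi f+qg,\qquad g'=-qf-\xi g,\qquad q=\sqrt d\,h .
\]
Let $(t_-,t_+)$ be the interval where $q>0$, and let $t_0$ be a point where its monotonicity changes. A mode has $g=0$ for $t\le t_-$ and $f=0$ for $t\ge t_+$. Therefore
\[
\int fg=-\int_{t_-}^{t_0}\frac{\frac12(g^2)'+\xi g^2}q\,dt+\int_{t_0}^{t_+}\frac{\frac12(f^2)'-\xi f^2}q\,dt .
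\]
The integrands are bounded, since $|g|\lesssim q$ on $(t_-,t_0)$ and $|f|\lesssim q$ on $(t_0,t_+)$. On $(t_-,t_0)$ the function $1/q$ is a superposition of indicators of intervals $(t_-,t)$, so $\int(g^2)'/q\ge0$ there. Likewise $\int(f^2)'/q\le0$ on $(t_0,t_+)$. Hence $\int fg<0$, which proves \eqref{R}.

To count the modes, write $(f,g)=r(\cos\theta,-\sin\theta)$. Then $\theta'=q-\xi\sin2\theta$ and $\theta(-1)=0$. Modes correspond to $\Theta(\xi):=\theta(1)\in\pi(\mathbb N_0+\frac12)$. At each of them,
\[
\Theta'(\xi)=\frac2{r(1)^2}\int fg<0 .
\]
Moreover $\Theta(0)=\sqrt d$, and $0\le\Theta<\pi/4$ for large $\xi$. So each level $(j+\frac12)\pi$ below $\sqrt d$ is attained exactly once, and no level above $\sqrt d$ is attained.

Suppose finally that $\sqrt d=(j+\frac12)\pi$. Then $\Theta'(0)=-\mathcal I$, where
\[
\mathcal I=\int_{-1}^1\sin\big(2\sqrt d\,H(t)\big)\,dt=\int_0^1\frac{\sin((2j+1)\pi u)}{h(H^{-1}(u))}\,du .
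\]
The weight $1/h(H^{-1}(u))$ is a superposition of indicators of intervals $(0,u_1)$ and $(u_2,1)$, in which $(0,1)$ has weight at least $1/\|h\|_\infty$. The sine has non-negative integral over each of these intervals, and positive integral over $(0,1)$. Hence $\mathcal I>0$, and the level $\sqrt d$ is not attained for $\xi>0$.
\end{proof}

At a critical point of a standard potential, inserting the explicit matrix $U$ in the definition of $\gamma_\pm$ gives $\gamma_+=\gamma_-=\sqrt d\,\mathcal I/\eta$. This number is non-zero and has the sign of $\eta$.

\end{document}
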